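\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ev}{{~\rm eV}}
\newcommand{\gev}{{~\rm GeV}}
\newcommand{\tev}{{~\rm TeV}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Reconstructing Universal Finsler Geometry through Neutrino Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finsler geometry gives a geometric description of Lorentz violation. It was recently proposed that all particles share one Finsler norm, and a leading-order analysis matched this hypothesis to neutrino time delays with a dimensionless constant $A\sim-10^{-28}$. In this paper we treat the hypothesis to all orders and for an arbitrary norm. We show that one neutrino oscillation frequency, known as a function of momentum, determines the norm uniquely, and we give the inversion formula. An exact sum rule and two sharp bounds then tie time delays to oscillations. For any norm with a monotonic speed, and for neutrino masses up to $0.1$~eV, atmospheric neutrinos limit the cosmological delay between $50$~GeV and $1$~TeV to a millisecond, where the proposed value gives minutes. For the proposed family of linear dispersion relations we obtain $|A|<5\times10^{-34}$. This excludes the proposed value and raises the Lorentz violation scale of the electron in this framework above $10^{30}$~GeV.
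\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Lorentz symmetry underlies both particle physics and gravitation, but several approaches to quantum gravity allow it to fail at high energy~\cite{review}. Lorentz violation (LV) is usually described by a modified dispersion relation (MDR), under which the speed of a particle depends on its energy. Associations of IceCube neutrinos with gamma-ray bursts have been read as a delay linear in energy, with a scale near $6\times10^{17}\gev$~\cite{HuangMa,AC23}. A recent likelihood analysis finds a preference of $1.9\sigma$ at the same scale~\cite{Lamoureux}.

The spacetime counterpart of an MDR is a Finsler geometry~\cite{GLS,RRS}. Its basic object is a norm $F(x,y)$, positively homogeneous of degree one in the velocity $y$, and a particle of mass $m$ has the action
\begin{equation}
I=-m\int F(x,\dot x)\,d\tau.\label{eq:action}
\end{equation}
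In general $F$ depends on the species, so that generic MDRs violate the weak equivalence principle~\cite{HPW}.

Developing a suggestion of Ref.~\cite{ZMreview}, Zhu, Li and Ma~\cite{ZLM} proposed that $F$ is the same for all particles. Working to first order in a dimensionless constant $A$, they obtained a family of MDRs with the high-energy form
\begin{equation}
E^2=m^2+p^2+A\,m^{-n-2k}E^{n+2}(E^2-p^2)^k,\label{eq:family}
\end{equation}
where $k\geq-n/2$. The LV scale $m|A|^{-1/n}$ is proportional to the mass. From the neutrino delays, with a neutrino mass of $0.1\ev$, they inferred
\begin{equation}
n=1,\qquad A\simeq-2.8\times10^{-28},\qquad 0\leq k<0.36,\label{eq:proposed}
\end{equation}
and found this compatible with the results for photons and electrons.

It is well known that neutrino oscillations constrain \emph{differences} between the MDRs of neutrino states~\cite{CG,BEF,IC18,ORCA}. This has also been studied in Finsler models with a separate geometry for each state~\cite{AMT}. An effect common to all states drops out, so a time-of-flight anomaly can normally be protected by making it independent of flavor~\cite{GSS}.

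We show that a universal norm leaves no such freedom. Two neutrinos with equal momenta and different masses probe the same norm at two different velocities, and these comparisons can be chained together. One oscillation frequency therefore fixes the entire geometry. The resulting inversion formula and sum rule, and the bounds that follow from them, are to our knowledge new.

\section{Exact Lorentz Violation from Finsler Spacetime}\label{sec:2}

We first collect some elementary facts. That a universal norm corresponds to a homogeneous mass shell is known~\cite{GLS,RRS}.

In flat spacetime with rotational symmetry, write $F=y^0f(v)$ with $v=|\vec y|/y^0$. The action (\ref{eq:action}) gives
\begin{equation}
p=-mf'(v),\qquad E=m\,[f(v)-vf'(v)].\label{eq:legendre}
\end{equation}
The point $(p/m,E/m)$ thus lies on one curve for all species, and $dE=v\,dp$ along it. We write the branch that starts at rest as
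\begin{equation}
E=m\,\omega(u),\qquad u=p/m,\qquad v(u)=\omega'(u).\label{eq:shell}
\end{equation}
We assume only that $\omega$ is twice continuously differentiable over the momenta considered, with $\omega(0)=1$, $\omega'(0)=0$ and $\omega''(0)>0$. The norm is recovered from
\begin{equation}
f(v(u))=\omega(u)-u\,v(u).\label{eq:back}
\end{equation}

By \eq{eq:shell}, every LV scale is proportional to the mass to all orders. If $E$ has a finite limit as $m\to0$, that limit is $p\lim_{u\to\infty}\omega(u)/u$. Massless particles then have no dispersion, so a photon delay cannot count as support for the hypothesis.

If $f$ is single valued, \eq{eq:legendre} makes $u$ a function of $v$. Then $v(u)$ is one-to-one. Since it is continuous and increases near $u=0$, it increases everywhere. A speed that passes through a maximum therefore requires $f$ to have several branches. We admit such norms as well, by taking $\omega$ as the basic object.

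Finally, each norm has only one mass shell. In the variables
\begin{equation}
\gamma=\frac Em,\qquad s=\frac{E^2-p^2}{m^2},\qquad \zeta=A\gamma^{n+2},
\end{equation}
\eq{eq:family} becomes
\begin{equation}
s=1+\zeta s^k,\label{eq:s}
\end{equation}
so that $s=1+\zeta+k\zeta^2+\cdots$. Different values of $k$ describe different norms, which agree to first order in $A$. Under the hypothesis, $k$ must be common to all particles, just as $A$ is. The expansion parameter is $\zeta$, which exceeds $10^{17}$ in magnitude for a $100\tev$ neutrino with the values (\ref{eq:proposed}). This is why a treatment to all orders is needed.

\section{Finsler Spacetime from Neutrino Oscillations}\label{sec:3}

We now go in the opposite direction. Take two neutrino mass eigenstates $\nu_l$ and $\nu_h$ with $0<m_l<m_h$, and put
\begin{equation}
r=m_l/m_h,\qquad \ell=\ln(m_h/m_l).
\end{equation}
At momentum $p$ they oscillate with the frequency
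\begin{equation}
\Omega(p)=m_h\,\omega(p/m_h)-m_l\,\omega(p/m_l).\label{eq:Omega}
\end{equation}
Our main statement is the following.
\begin{itemize}
\item The two masses and the function $\Omega(p)$ determine the universal Finsler norm uniquely. The speed is
\begin{equation}
v(u)=-\sum_{j=0}^{\infty}\Omega'(m_l\,r^ju),\label{eq:inversion}
\end{equation}
and the norm follows from $\omega(u)=1+\int_0^uv\,du'$ and \eq{eq:back}.
\end{itemize}

To prove it, we differentiate \eq{eq:Omega}:
\begin{equation}
\Omega'(p)=v(p/m_h)-v(p/m_l).\label{eq:dOmega}
\end{equation}
At $p=m_lu$ this reads $v(u)=v(ru)-\Omega'(m_lu)$. Applying this relation $J$ times leaves the remainder $v(r^Ju)$, which tends to $v(0)=0$. This gives \eq{eq:inversion}.

Conversely, let $\Omega$ be any twice continuously differentiable function with $\Omega(0)=m_h-m_l$, $\Omega'(0)=0$ and $\Omega''(0)<0$. On bounded intervals the terms of the series (\ref{eq:inversion}) and their derivatives are $O(r^j)$. The series therefore defines a continuously differentiable $v$, with $v(0)=0$ and $v'(0)>0$, that satisfies \eq{eq:dOmega}. Integration gives \eq{eq:Omega}. Universal mass shells and oscillation laws are thus in one-to-one correspondence.

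In particular, if one pair of neutrinos oscillates exactly as in special relativity, the norm is that of Minkowski spacetime. Rotational symmetry is not essential here. With vectors $\vec u$, $\vec v$ and the gradient of $\Omega$, the same iteration gives $\vec v(\vec u)-\vec v(0)$.

Experiments cover only a finite range of momenta, and they measure $\Omega$ rather than its derivative. To deal with both points, we define
\begin{equation}
\bar v(p)=\frac1\ell\int_{p/m_h}^{p/m_l}v(u)\,\frac{du}{u}.
\end{equation}
This is the speed of $\nu_h$ averaged logarithmically over momenta from $p$ to $p/r$. By \eq{eq:dOmega}, $\bar v'(p)=-\Omega'(p)/(\ell p)$. Integrating by parts, we obtain the exact sum rule
\begin{eqnarray}
\ell\,[\bar v(p_1)-\bar v(p_2)]&=&\frac{\Omega(p_2)}{p_2}-\frac{\Omega(p_1)}{p_1}\nonumber\\
&&+\int_{p_1}^{p_2}\frac{\Omega(p)}{p^2}\,dp.\label{eq:sumrule}
\end{eqnarray}
If $|\Omega|\leq W$ on $[p_1,p_2]$, the three terms on the right are bounded by $W/p_2$, $W/p_1$ and $W(1/p_1-1/p_2)$. Hence
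\begin{equation}
|\bar v(p_1)-\bar v(p_2)|\leq\frac{2W}{\ell\,p_1}.\label{eq:avbound}
\end{equation}

The constant is optimal. By the converse above, $\Omega$ may start from $-W$ at $p_1$, rise to $W$ arbitrarily quickly and stay there. Nor can the average be dropped in general. Adding $u\,\phi(\ln u)$ to $\omega$ on $[p_1/m_h,p_2/m_l]$, with $\phi$ of period $\ell$, changes $v$ but leaves $\Omega$ unchanged on $[p_1,p_2]$.

When the speed is monotonic, no average is needed and two values of $\Omega$ suffice. Let $p_a<p_1<p_2\leq p_b$, and let $v$ be increasing or decreasing on $[p_a/m_h,p_b/m_l]$. This covers every single-valued norm, and also every subluminal MDR whose speed falls beyond a turning point. Since $v'$ has one sign, \eq{eq:dOmega} gives
\begin{eqnarray}
&&|\Omega(p_b)-\Omega(p_a)|=\int_{p_a}^{p_b}dp\int_{p/m_h}^{p/m_l}|v'(u)|\,du\nonumber\\
&&\quad\geq\int_{p_1/m_h}^{p_2/m_h}|v'(u)|\,[m_hu-\max(m_lu,p_a)]\,du.\qquad
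\end{eqnarray}
In the second line we exchanged the integrations and kept only part of the range of $u$. The bracket increases with $u$, and at the lower limit it equals $\kappa p_1$, where
\begin{equation}
\kappa=\min\{1-r,\;1-p_a/p_1\}.
\end{equation}
Therefore
\begin{equation}
\left|v\!\left(\frac{p_1}{m_h}\right)-v\!\left(\frac{p_2}{m_h}\right)\right|\leq\frac{|\Omega(p_b)-\Omega(p_a)|}{\kappa\,p_1}.\label{eq:ptbound}
\end{equation}
This bound is also sharp. It is approached when all the variation of $v$ lies just above $u=p_1/m_h$.

\section{Physical Consequences}\label{sec:4}

\subsection{Time Delay}\label{sec:4.1}

In an expanding universe the norm is $F(y^0,a(t)|\vec y|)$~\cite{ZMdelay}. The comoving momentum is conserved, and the comoving speed is $v/a$. Let two particles of mass $m$ leave a source at redshift $z$ together and arrive with momenta $p_1<p_2$. For speeds close to one, the second lags behind the first by~\cite{JP,ZMdelay}
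\begin{equation}
\Delta t=\int_0^z\frac{dz'}{H(z')}\,[v(u_1(z'))-v(u_2(z'))],\label{eq:dt}
\end{equation}
where $u_i(z')=(1+z')p_i/m$ and $H$ is the Hubble rate.

For a single-valued norm $v$ increases, so $\Delta t<0$. Such a norm cannot delay the more energetic particle at any energy.

Now take any norm for which \eq{eq:ptbound} holds, and suppose that $(1+z)p_2\leq p_b$. We apply that bound at each $z'$, noting that $\kappa$ does not decrease when $p_1$ is replaced by $(1+z')p_1$. For $\nu_h$ this gives
\begin{equation}
|\Delta t|\leq\frac{|\Omega(p_b)-\Omega(p_a)|}{\kappa\,p_1}\,t_z,\label{eq:dtbound}
\end{equation}
where $t_z=\int_0^zdz'/[(1+z')H(z')]$ is the look-back time.

Without monotonicity, we rescale both momenta by a common factor between $1$ and $1/r$ and average logarithmically over it. This replaces $v$ by $\bar v$ in \eq{eq:dt}. If $|\Omega|\leq W$ on $[p_1,(1+z)p_2]$, \eq{eq:avbound} gives
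\begin{equation}
|\overline{\Delta t}|\leq\frac{2W}{\ell\,p_1}\,t_z.
\end{equation}
Both bounds hold for any other massive particle at the same values of $p/m$.

\subsection{Behavior of MDRs}\label{sec:4.2}

We next turn to the family (\ref{eq:family}), with $n\geq1$ and $-n/2\leq k<1$. We follow the branch of \eq{eq:s} that starts from $s=1$ and consider speeds close to one. Put $N=(n+2)/2$. Differentiating $\zeta=(s-1)s^{-k}$ gives
\begin{equation}
\sigma\equiv\frac12\frac{d\ln s}{d\ln\gamma}=\frac{N(s-1)}{s-k(s-1)}.\label{eq:sigma}
\end{equation}
From $p=m\sqrt{\gamma^2-s}$ we then find
\begin{equation}
1-v\simeq\frac{s(1-2\sigma)}{2\gamma^2}.
\end{equation}

For $k=0$ the numerator is $1-(n+1)\zeta$, which yields the usual delay proportional to $E^n$. For $A<0$ and $k>0$, however, $0<s<1$, and \eq{eq:sigma} implies $0\leq-2\sigma s\leq(n+2)(1-s)$. Hence
\begin{equation}
0<1-v\leq\frac{n+2}{2\gamma^2}.
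\end{equation}
The delay is then at most $n+2$ times the ordinary delay due to the mass, however small $k$ is. The independence of $k$ found for the delay in Ref.~\cite{ZLM} thus holds only for $|\zeta|\ll1$.

Oscillations constrain all these values of $k$. Let $\Delta m^2=m_h^2-m_l^2$, and let $R(E)=2E\Omega/\Delta m^2$ be the ratio of the frequency to its standard value. Subtracting the two MDRs gives
\begin{equation}
R=\frac{m_h^2s_h-m_l^2s_l}{\Delta m^2}=\frac1{\Delta m^2}\int_{m_l^2}^{m_h^2}\rho\;dm^2,\label{eq:R}
\end{equation}
where $\rho=\partial(m^2s)/\partial m^2=s(1-\sigma)$ at fixed $E$. Suppose that
\begin{equation}
0.8\leq|R(E)|\leq1.2\quad\text{for}\quad E_*/2\leq E\leq E_*.\label{eq:inputR}
\end{equation}
We bound $\zeta_h=A(E_*/m_h)^{n+2}$ case by case, evaluating $s_h$ at $E_*$.

In the subluminal case ($A<0$) there are three possibilities.
\begin{itemize}
\item If $k<0$, then $0<s<1$ and $|\zeta|=(1-s)s^{|k|}$. The mere existence of $\nu_h$ at energy $E_*$ requires $|\zeta_h|<1$.
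\item If $k=0$, then $\rho=1+n|\zeta|/2$. Since $|\zeta|$ is smallest at $m=m_h$, we have $R(E_*)\geq1+n|\zeta_h|/2$, and so $|\zeta_h|\leq0.4/n$.
\item If $0<k<1$, then $\rho>0$ and $0<R\leq m_h^2s_h/\Delta m^2$. Thus $s_h\geq0.8\,\Delta m^2/m_h^2$, and $|\zeta_h|=(1-s_h)s_h^{-k}\leq1/s_h\leq1.25\,m_h^2/\Delta m^2$.
\end{itemize}

In the superluminal case ($A>0$), put $\theta=s-1$. Both $\theta$ and $\sigma=N\theta/[1+(1-k)\theta]$ are positive and increase with $\gamma$. We first fix the sign of $R$. We have
\begin{equation}
E\,\partial_E\rho\leq2\sigma\rho=2\rho-2s(1-\sigma)^2\leq2\rho,
\end{equation}
so $R/E^2$ does not increase with $E$. By continuity, $R$ has one sign on the interval in \eq{eq:inputR}. If it were negative, we would have $|R(E_*)|\geq4|R(E_*/2)|$, which contradicts \eq{eq:inputR}. Hence $R\geq0.8$.

Next, $1-k\leq N$ implies $\rho\leq(1+\theta)/(1+N\theta)$. This expression decreases with $\theta$, and $\theta$ is smallest at $m=m_h$. Therefore
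\begin{equation}
0.8\leq\frac{1+\theta_h}{1+N\theta_h},\qquad\text{or}\qquad\theta_h\leq\frac1{2n-1}.
\end{equation}
It follows that $\zeta_h=\theta_h(1+\theta_h)^{-k}\leq\theta_he^{n\theta_h/2}\leq\sqrt e$.

Since $m_h^2\geq\Delta m^2$, all four cases are covered by
\begin{equation}
|A|\leq1.7\,\frac{m_h^2}{\Delta m^2}\left(\frac{m_h}{E_*}\right)^{n+2}.\label{eq:Abound}
\end{equation}
For $k\geq1$, Ref.~\cite{ZLM} restricts the MDR to energies where $|\zeta|<1$. Equation~(\ref{eq:Abound}) then holds whenever the MDR applies at $E_*$.

\subsection{Oscillations through the Earth}\label{sec:4.3}

To use \eq{eq:dtbound} we need an upper limit on $|\Omega|$ at high energy. Fits to the spectral shape do not supply one for an arbitrary norm, because they lose sensitivity when the oscillations are fast~\cite{IC18}. We now show that a large frequency forces a deficit of muon neutrinos, with three flavors and with matter effects included.

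From here on $\nu_l$ and $\nu_h$ are $\nu_2$ and $\nu_3$, in either order. The energy $E_1$ is left arbitrary. Along a path of length $L$ the state obeys
\begin{equation}
i\partial_x\psi=[\cH_0+V(x;L)\Pi_e]\,\psi,\qquad\psi(0)=|\nu_\mu\rangle.
\end{equation}
Here $\cH_0=\sum_iE_i|\nu_i\rangle\langle\nu_i|$, $\Pi_e=|\nu_e\rangle\langle\nu_e|$, and $0\leq V\leq V_0$ is the matter potential. For antineutrinos $V$ changes sign, which affects none of the estimates. We take a spherical Earth in which $V$ does not increase outward, with its density jumps smoothed.

Let the production point and the detector lie at radii $d_0>d_1$. Up-going paths have $\sqrt{d_0^2-d_1^2}\leq L\leq d_0+d_1$. Let $D$ be the length of this interval, and let $\bar P$ be the $\nu_\mu$ survival probability averaged uniformly over it. The radius $d$ along a path satisfies
\begin{equation}
d^2=d_0^2-\frac xL(d_0^2-d_1^2)-x(L-x).
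\end{equation}
This is convex in $x$, so $V$ rises and falls at most once. It does not increase with $L$ at fixed $x$, so $\partial_LV\geq0$. We write $X(L)=\int_0^LV\,dx$ and denote its maximum by $X_0$.

Assume that $g\equiv|\Omega|/2>V_0$. Since $|E_1-E_2|+|E_1-E_3|\geq2g$, there is a $j\in\{2,3\}$ for which $E_j$ is at least $g$ away from both other levels. Put $\Pi=|\nu_j\rangle\langle\nu_j|$ and $w=|U_{\mu j}|^2$, where $U$ is the mixing matrix. Let $q=\langle\Pi\rangle$ at the detector. Splitting $\psi$ into $\Pi\psi$ and $(1-\Pi)\psi$, we get
\begin{equation}
|\langle\nu_\mu|\psi\rangle|^2\leq wq+(1-w)(1-q)+\langle O\rangle.\label{eq:split}
\end{equation}
The interference operator is $O=|\alpha\rangle\langle\nu_j|+{\rm h.c.}$, where $|\alpha\rangle=(1-\Pi)|\nu_\mu\rangle\langle\nu_\mu|\nu_j\rangle$ has norm $\sqrt{w(1-w)}\leq1/2$.

We bound $q$ by the usual adiabatic argument. The term $V\Pi_e$ raises each ordered eigenvalue by an amount between $0$ and $V_0$, so level $j$ keeps a gap of at least $g-V_0$. Let $\Pi(V)$ be its projector. Matrix elements of $\Pi_e$ between orthogonal unit vectors are at most $1/2$ in magnitude, and hence $\|d\Pi/dV\|\leq1/[2(g-V_0)]$. Because $\Pi(V)$ commutes with the Hamiltonian, its expectation value changes only through $V$. The total variation of $V$, starting and ending at zero, is at most $2V_0$. Thus
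\begin{equation}
|q-w|\leq\frac{V_0}{g-V_0}.\label{eq:q}
\end{equation}

For the interference term, define $|\beta\rangle=-i(\cH_0-E_j)^{-1}|\alpha\rangle$ and $K=|\beta\rangle\langle\nu_j|+{\rm h.c.}$ Then $O=i[\cH_0,K]$ and $\|K\|\leq1/(2g)$. If $T_x$ is the evolution operator from $x$ to $L$, the state at the detector satisfies $i\,d\psi/dL=(\cH_0+G)\psi$, where
\begin{equation}
G=V(L;L)\Pi_e+\int_0^L\partial_LV\;T_x\Pi_eT_x^\dagger\,dx.
\end{equation}
Since $\partial_LV\geq0$, we have $0\leq G\leq X'(L)$. Subtracting $X'/2$ from $G$ shows that $\|[G,K]\|\leq X'\|K\|$. We now integrate $d\langle K\rangle/dL=\langle O\rangle+\langle i[G,K]\rangle$ over $L$ and find
\begin{equation}
\left|\int\langle O\rangle\,dL\right|\leq\frac{2+X_0}{2g}.\label{eq:O}
\end{equation}

Combining Eqs.~(\ref{eq:split}), (\ref{eq:q}) and (\ref{eq:O}), we obtain
\begin{equation}
\bar P\leq1-2w(1-w)+\frac{2V_0|2w-1|}{|\Omega|-2V_0}+\frac{2+X_0}{|\Omega|D}.\label{eq:Pbound}
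\end{equation}
For the Earth~\cite{PREM} we may take $V_0=5\times10^{-22}\gev$, $X_0=22$ and $D=1.2\times10^4$~km. The interval $0.22\leq w\leq0.78$ contains the $3\sigma$ ranges of both $|U_{\mu2}|^2$ and $|U_{\mu3}|^2$~\cite{NuFIT}. With these values,
\begin{equation}
\bar P\leq0.657+\frac{9.6\times10^{-22}\gev}{|\Omega|-10^{-21}\gev}.\label{eq:Pnum}
\end{equation}

\subsection{Combining the Known Results from Oscillation Experiments}\label{sec:4.4}

We use two observational inputs. They are our readings of published results, with wide tolerances. We have performed no new fit and attach no confidence level to them.
\begin{itemize}
\item[(I)] Equation~(\ref{eq:inputR}) holds with $E_*=25\gev$. IceCube DeepCore, which sees the first oscillation minimum near this energy, finds $\Delta m^2_{32}=(2.41\pm0.07)\times10^{-3}\ev^2$~\cite{DeepCore}. Daya Bay finds $(2.466\pm0.060)\times10^{-3}\ev^2$ at a few MeV~\cite{DayaBay}. Both values are for normal ordering. We identify $\Delta m^2$ with the reactor value, which presumes that LV is negligible there. For the values (\ref{eq:proposed}), $|\zeta|\sim10^{-5}$ at reactor energies.
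\item[(II)] $\bar P\geq0.75$ at some momentum $p_b\geq1\tev$. The atmospheric flux calibrated on muon data has an uncertainty below $10\%$ up to $1\tev$~\cite{daemon}, and IceCube describes its up-going TeV sample with this flux~\cite{IC24}. It is enough that the inequality holds on average over an energy bin.
\end{itemize}
Unless stated otherwise we take $m_h\leq0.1\ev$, which includes the mass used in Ref.~\cite{ZLM}.

We begin with an arbitrary norm. Input (II) and \eq{eq:Pnum} give $|\Omega(p_b)|<1.14\times10^{-20}\gev$. Input (I) gives $|\Omega(p_a)|<10^{-22}\gev$ at $p_a=25\gev$. For $p_1\geq50\gev$ we have $\kappa\geq0.128$, and $t_z\leq4.4\times10^{17}$~s for every source. If the speed is monotonic on the range required by \eq{eq:ptbound}, then \eq{eq:dtbound} gives
\begin{equation}
|\Delta t|<1~{\rm ms}\times\frac{50\gev}{p_1}\label{eq:dtnum}
\end{equation}
for $\nu_h$ emitted with energies up to $p_b$.

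By comparison, the linear law with the scale $6.4\times10^{17}\gev$ used in Ref.~\cite{ZLM} separates $500\gev$ and $50\gev$ neutrinos from $z=1$ by about $350$~s. A linear or quadratic law that obeys \eq{eq:dtnum} for this source gives less than a minute at $100\tev$. The reported delays near that energy are of order a day~\cite{Lamoureux}.

For the family (\ref{eq:family}), input (I) alone suffices. Equation~(\ref{eq:Abound}) gives, for either sign of $A$ and uniformly in $k$,
\begin{equation}
|A|<\begin{cases}5\times10^{-34},&n=1,\\ 2\times10^{-45},&n=2.\end{cases}\label{eq:Anum}
\end{equation}
The value (\ref{eq:proposed}) exceeds this limit by a factor of more than $5\times10^5$. For $n=1$ the LV scale of the electron must satisfy
\begin{equation}
m_e/|A|>10^{30}\gev.
\end{equation}
The direct limits used in Ref.~\cite{ZLM} are $10^{24}\gev$ in the subluminal case~\cite{Crab} and $10^{26}\gev$ in the superluminal case~\cite{LiMa}. Cosmic-ray thresholds~\cite{JLM} are sensitive to $|A|\gamma^3\sim1$. They approach \eq{eq:Anum} only if the primaries at $10^{20}\ev$ are protons.

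Other neutrino masses do not restore the proposed delay. The KATRIN limit~\cite{KATRIN} implies $m_h<0.46\ev$. At that mass \eq{eq:dtnum} weakens by a factor of about $20$, and the $n=1$ limit becomes $10^{-30}$.

One might instead try to delay only a very light eigenstate. For the linear law, $n=1$ and $k=0$, \eq{eq:R} gives
\begin{equation}
R=1-\frac{AE^3}{m_lm_h(m_l+m_h)}.
\end{equation}
Input (I) then requires $m_l/|A|\geq5E_*^3/(2m_h^2)>10^{23}\gev$, which excludes both $\nu_2$ and $\nu_3$. If $\nu_1$ alone had the scale $6.4\times10^{17}\gev$, it would acquire a relative phase of about $2.5\,(E/{\rm GeV})^2$ over the $625$~m baseline of NOMAD. This phase averages out at the beam energies, leaving $P_{\mu e}\geq|U_{\mu1}U_{e1}|^2>0.03$. The measured limit for averaged oscillations is $P_{\mu e}<7\times10^{-4}$~\cite{NOMAD}.

Finally, a stronger estimate is available for the linear law with $m_h=0.1\ev$. Here $\nu_1$ and $\nu_2$ are nearly degenerate, and the LV part of the Hamiltonian has
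\begin{equation}
\frac{|\cH_{\mu\tau}|}{E^2}\simeq\frac{|A|}{2}\left(\frac1{m_l}-\frac1{m_h}\right)|U_{\mu3}U_{\tau3}|,
\end{equation}
or about $3.5\times10^{8}|A|\gev^{-1}$. IceCube limits the real and imaginary parts of the corresponding coefficient to $1.5\times10^{-32}\gev^{-1}$ at $90\%$ confidence~\cite{IC18}. The fully averaged regime left open by that analysis has $\bar P\simeq1/2$ and contradicts (II). This suggests
\begin{equation}
|A|\lesssim4\times10^{-41}.
\end{equation}
It is only an estimate, since Ref.~\cite{IC18} uses two flavors and a coefficient that changes sign for antineutrinos. For $A>0$ a similar limit follows from the stability of the neutrino KM3-230213A~\cite{Satunin}. That argument does not cover the subluminal sign in \eq{eq:proposed}.

\section{Summary and Discussion}\label{sec:5}

If all particles share one Finsler norm, that norm can be measured with neutrino oscillations. The inversion formula (\ref{eq:inversion}) reconstructs it from a single oscillation frequency, with no expansion in the strength of LV. The sum rule (\ref{eq:sumrule}) and the sharp bounds (\ref{eq:avbound}) and (\ref{eq:ptbound}) turn data in a finite range of energies into limits on time delays, for every massive particle at the same values of $p/m$.

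These results change the status of the hypothesis. It gives no photon delay, and a single-valued norm cannot delay more energetic neutrinos at all. Multivalued norms can do so, but with a monotonic speed they obey the millisecond limit (\ref{eq:dtnum}). For the linear MDRs of Ref.~\cite{ZLM}, the agreement between reactor and atmospheric oscillations gives $|A|<5\times10^{-34}$, far below the value needed for the reported delays.

The numerical limits rest on inputs (I) and (II), and a dedicated fit would be needed to give them confidence levels. The bounds for an arbitrary norm also apply only to the range of $p/m$ that oscillations have probed. They do not exclude a multivalued norm that is Minkowskian in this range and departs from it abruptly above. Verifying (II) at higher energies would extend \eq{eq:dtnum} without weakening it. Our results do not constrain a delay with an LV scale independent of the neutrino mass. If such a delay were confirmed, it would show that the Finsler structure is not universal.

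\end{document}
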